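\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\PP}{\mathcal P}

\title{Purely infinite Leavitt path algebras up to Zhang twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S88, 16W50, 22A22, 37B10}

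\keywords{Zhang twist, Leavitt path algebra, Cuntz splice, invariant basis number, graph groupoid, dimension group}

\begin{document}

\begin{abstract}
We classify the purely infinite simple Leavitt path algebras of finite graphs up to Zhang twist, where each algebra may be graded by any finite graph that presents it. Two such algebras are twists of each other exactly when the orders of their unit classes satisfy a divisibility condition. In particular, each of them is Morita equivalent to a twist of the Leavitt algebra $L(1,2)$. For graphs without sinks that satisfy Condition~(K), the ideal lattice determines the algebra up to Morita equivalence and one twist.

For twists by graph automorphisms, we show that the algebraic Kirchberg--Phillips statement holds after one twist of order two. The invariant basis number property is a complete invariant for the equivalence relation that these twists generate. A twist by an automorphism of the graph groupoid can destroy this property, which answers a question of Nam and Srivastava.
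\end{abstract}

\maketitle

\section{Introduction}

A Zhang twist changes the multiplication of a graded algebra and keeps its category of graded modules. Twists by a graded automorphism go back to Artin, Tate, and Van den Bergh~\cite{ATV}, and the general construction is due to Zhang~\cite{Zhang}. Hazrat, Mesyan, and Steinberg~\cite{HMS} have carried it over to semigroups and ample groupoids, and have shown that twisting a groupoid twists its Steinberg algebra. This gives a large supply of twists of Leavitt path algebras, and raises the question of how far a twist can move such an algebra.

The natural class on which to ask this consists of the purely infinite simple algebras. Abrams, Louly, Pardo, and Smith~\cite{ALPS}, building on Franks~\cite{Franks}, proved that a purely infinite simple Leavitt path algebra $L(E)$ of a finite graph is determined by the group $K_0(L(E))$, the class $[1]$, and the integer $\det(I-A_E)$. The algebraic Kirchberg--Phillips question asks whether the determinant can be dropped. Its test case is whether $L(1,2)$ is isomorphic to the algebra $L_{2-}$ of the Cuntz splice. On the graded side, Ara and Pardo~\cite{AP} showed that graded $K$-theory classifies up to a deformation by a locally inner automorphism of the degree zero part, and Bilich and Dor-On~\cite{BD} showed that it does not classify outright. Nam and Srivastava~\cite{NS} identified the twist by a graph automorphism with the algebra of a twisted graph. They proved that twists of finite order preserve the invariant basis number property (IBN), though not the module type, and asked whether all Zhang twists preserve IBN~\cite[Question 1.1]{NS}.

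In this paper we determine which of these algebras are twists of one another. A twist depends on a grading, and we allow an algebra to be graded by any finite graph that presents it. In this sense $L(E)$ and $L(F)$ are twists of each other if and only if
\[
K_0(L(E)) \text{ finite} \ \Longrightarrow\ \ord[1_{L(F)}] \text{ divides } \ord[1_{L(E)}],
\]
and the same holds with $E$ and $F$ exchanged (Theorem~\ref{main}). Hence every purely infinite simple Leavitt path algebra of a finite graph is Morita equivalent to a twist of $L(1,2)$ (Corollary~\ref{universal}). The phenomenon extends beyond the simple case. Under Condition~(K) and in the absence of sinks, any two algebras with the same ideal lattice are Morita equivalent to twists of each other (Theorem~\ref{lattice}).

We then turn to the twists of~\cite{HMS} that come from automorphisms of a graph or of its groupoid. If two purely infinite simple algebras have the same pair $(K_0,[1])$, then they are isomorphic or differ by one twist by a graph automorphism of order two (Theorem~\ref{KP}). For instance, twisting the usual graph of $L_{2-}$ by its reflection gives $L(1,2)$. Repeated twisting by graph automorphisms leaves exactly two classes, distinguished by IBN, and six twists always suffice (Theorem~\ref{two-classes}). Finally, we construct an automorphism of a graph groupoid whose twist destroys IBN (Theorem~\ref{IBN}). This answers the question of Nam and Srivastava in the negative, and joins the two classes into one (Theorem~\ref{one-class}).

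We do not settle the algebraic Kirchberg--Phillips question itself. Theorem~\ref{KP} proves its statement only up to a twist. The freedom to change the graph is also essential, since for a fixed graph every twist preserves the ordered graded Grothendieck group.

The paper is organized as follows. Section~\ref{graphsec} reduces twisting to integer matrices, with no positivity constraint. Section~\ref{systemsec} treats arbitrary twisting systems. Section~\ref{autsec} treats twists by automorphisms of graphs and of graph groupoids.

\section{Graphs}\label{graphsec}

\subsection{Leavitt path algebras}

Throughout, $K$ is an arbitrary field, all graphs are finite, and maps between algebras are $K$-linear. We write $L(E)$ for the Leavitt path $K$-algebra of $E$, with its standard $\Z$-grading, and refer to~\cite{AAS} for background. The adjacency matrix $A_E$ has as its $(v,v')$ entry the number of edges from $v$ to $v'$. Vectors are rows unless stated otherwise, $\one=(1,\dots,1)$, and $\cok(Z)=\Z^n/\Z^nZ$ for $Z\in M_n(\Z)$.

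Suppose that $E$ has $n$ vertices and no sinks. Let
\[
D_E=\varinjlim\big(\Z^n\xrightarrow{A_E}\Z^n\xrightarrow{A_E}\cdots\big),
\]
ordered by the images of $\N^n$. Let $\alpha_E$ be the automorphism of $D_E$ induced by $A_E$, and let $u_E$ be the image of $\one$ from the first term. The following facts are standard~\cite{AAS,Hazrat}. The algebra $L(E)$ is strongly graded, $L(E)_0$ is ultramatricial, and
\[
K_0^{\gr}(L(E))\cong K_0(L(E)_0)\cong D_E
\]
as ordered groups. The class of $L(E)$ corresponds to $u_E$. The shift of grading corresponds to $\alpha_E$ or its inverse, according to a convention that will not matter. Moreover
\[
K_0(L(E))\cong D_E/(1-\alpha_E)D_E\cong\cok(I-A_E),
\]
with $[1]$ corresponding to $\one$. A unital ring has IBN exactly when $[1]$ has infinite order in $K_0$.

For $Q\in M_N(\Z)$ and $w\in\Z^N$ put
\[
\inv(Q,w)=\big(\cok(I-Q),\ w,\ \det(I-Q)\big),\qquad \inv(E)=\inv(A_E,\one).
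\]
Two such triples are \emph{isomorphic} if the pointed groups are isomorphic and the integers are equal. The determinant is $0$ when the group is infinite, and is the order of the group up to sign otherwise.

Let $\mathcal S$ be the class of purely infinite simple Leavitt path algebras of finite graphs. If $L(E)\in\mathcal S$, then $E$ has no sinks. We call $E$ \emph{positive} if it has at least two vertices and all entries of $A_E$ are positive. In that case $L(E)\in\mathcal S$.

\begin{theorem}[{\cite[Theorem 1.25 and Corollary 2.7]{ALPS}}]\label{ALPS}
Let $L(E),L(F)\in\mathcal S$. If $\inv(E)\cong\inv(F)$, then $L(E)\cong L(F)$. If the groups are isomorphic and the determinants are equal, then $L(E)$ and $L(F)$ are Morita equivalent.
\end{theorem}

\subsection{Twisted algebras}

A \emph{twisting system} on a $\Z$-graded algebra $R$ is a family $\tau=\{\tau_k\mid k\in\Z\}$ of graded linear bijections of $R$ such that $\tau_k(r\tau_j(s))=\tau_k(r)\tau_{k+j}(s)$ for all $r\in R_j$ and $s\in R$. The \emph{Zhang twist} $R^\tau$ is the graded space $R$ with the product $r*s=r\tau_j(s)$, for $r\in R_j$. When $\tau_k=\psi^k$ for a graded automorphism $\psi$, we write $R^\psi$.

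An automorphism $\sigma$ of a graph $E$ induces a graded automorphism of $L(E)$. Let $E_\sigma$ be the graph obtained from $E$ by replacing the range map $\mathbf r$ with $\sigma^{-1}\circ\mathbf r$. By~\cite[Section 2]{NS},
\begin{equation}\label{twisted-graph}
L(E)^\sigma\cong_{\gr}L(E_\sigma),\qquad A_{E_\sigma}(v,v')=A_E(v,\sigma v').
\end{equation}

For general twisting systems we use the next criterion. It combines theorems of Zhang and Elliott, in the spirit of~\cite{AP}.

\begin{proposition}\label{criterion}
Let $E$ and $F$ be graphs without sinks. Then $L(F)$ is graded isomorphic to a Zhang twist of $L(E)$ if and only if there is an isomorphism of ordered groups $\theta:D_E\to D_F$ such that $\theta(\alpha_E^ku_E)=\alpha_F^ku_F$ for all $k\in\Z$.
\end{proposition}

\begin{proof}
Put $R=L(E)$ and $S=L(F)$. If $S\cong_{\gr}R^\tau$, then there is an equivalence between the categories of graded modules that takes $R(k)$ to $S(k)$, up to isomorphism, for every $k$~\cite[Theorems 3.1 and 3.4]{Zhang}. It induces the required $\theta$.

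Conversely, let $\theta$ be given. By Elliott's theorem~\cite{Elliott}, an isomorphism between the pointed ordered $K_0$-groups of ultramatricial algebras is induced by an algebra isomorphism. So $\theta$ comes from an isomorphism $R_0\to S_0$. Since $R$ and $S$ are strongly graded, this gives a $K$-linear equivalence $\mathcal F$ of graded module categories that induces $\theta$. Finitely generated projective modules over an ultramatricial algebra are determined by their classes, so we can choose isomorphisms $\mathcal F(R(k))\cong S(k)$. For each $k$, these define a graded linear bijection $\phi_k:S\to R$ by
\[
S_j=\operatorname{Hom}\big(S(-k-j),S(-k)\big)\cong\operatorname{Hom}\big(R(-k-j),R(-k)\big)=R_j .
\]
Compatibility with composition says that $\phi_k(st)=\phi_k(s)\phi_{k+j}(t)$ for $s\in S_j$. It follows that $\tau_k=\phi_k\phi_0^{-1}$ is a twisting system on $R$, and that $\phi_0:S\to R^\tau$ is a graded isomorphism.
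\end{proof}

\subsection{Positive graphs}

The next lemma turns two integer matrices into two positive graphs, while keeping the relations between the matrices that twisting needs. Making a matrix positive by a change of basis adapted to a dominant eigenvalue is an old idea, see Handelman~\cite{Handelman}. Here one change of basis has to serve both matrices.

\begin{lemma}\label{realize}
Let $Q_1,Q_2\in M_N(\Z)$ and $w\in\Z^N$. There are positive graphs $E_1$ and $E_2$ with the following properties.
\begin{enumerate}
\item $\inv(E_l)\cong\inv(Q_l,w)$ for $l=1,2$.
\item If $Q_1,Q_2\in GL_N(\Z)$ and $wQ_1^k=wQ_2^k$ for all $k\in\Z$, then $L(E_2)$ is graded isomorphic to a Zhang twist of $L(E_1)$.
\item If $Q_2=Q_1\Pi$ for a permutation matrix $\Pi$ with $\Pi Q_1=Q_1\Pi$ and $w\Pi=w$, then $E_2\cong(E_1)_\sigma$ for an automorphism $\sigma$ of $E_1$ of the same order as $\Pi$.
\end{enumerate}
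\end{lemma}

\begin{proof}
Put $n=N+2$. For $a\in\N$ let
\begin{equation}\label{Pa}
P_a=\begin{pmatrix}an&-n\\ a&0\end{pmatrix}=P_0+a\begin{pmatrix}n\\1\end{pmatrix}\begin{pmatrix}1&0\end{pmatrix}.
\end{equation}
Then $\det(I-P_a)=1$ and $\det P_a=an$. Let $U\in GL_n(\Z)$ be the matrix whose columns are the transposes of
\[
e_1,\qquad \sum_{j=2}^n(e_j-e_1),\qquad e_3-e_1,\ \dots,\ e_n-e_1 .
\]
It satisfies
\begin{equation}\label{U}
U(n,1,0,\dots,0)^{T}=\one^{T},\qquad \one U=(1,0,\dots,0).
\end{equation}
For $c\in\N$ we therefore have
\begin{align*}
A_l&:=U(P_a\oplus Q_l)U^{-1}=a\,\one^T\one+U(P_0\oplus Q_l)U^{-1},\\
z&:=(c,0,w)U^{-1}=c\,\one+(0,0,w)U^{-1}.
\end{align*}
First fix $c$ so that every $z_j$ is positive. Then fix $a\ge1$ so large that, for $l=1,2$, we have $A_l(i,j)\geq z_j$ for all $i,j$, and the spectral radius of $A_l$ exceeds that of $Q_l$.

Let $E_l$ have vertices $(i,p)$, where $1\le i\le n$ and $1\le p\le z_i$. Let the number of edges from $(i,p)$ to $(j,q)$ be
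\[
S_l\big(i,(j,q)\big)=\begin{cases}A_l(i,j)-z_j+1&\text{if } q=1,\\ 1&\text{if } q\ge2.\end{cases}
\]
Then $E_l$ is positive. With $R((i,p),j)=\delta_{ij}$ we have
\begin{equation}\label{sse}
A_{E_l}=RS_l,\qquad A_l=S_lR,\qquad \one R=z.
\end{equation}

\smallskip

(1) By~\eqref{sse}, multiplication by $R$ induces an isomorphism $\cok(I-A_{E_l})\to\cok(I-A_l)$, with inverse induced by $S_l$. It takes $\one$ to $z$, and the two determinants agree. Multiplication by $U$ then gives
\[
\inv(E_l)\cong\inv\big(P_a\oplus Q_l,(c,0,w)\big)\cong\inv(Q_l,w),
\]
since $\det(I-P_a)=1$.

\smallskip

(2) The matrix $A_l$ is invertible over $\Q$. By~\eqref{sse}, multiplication by $R$ identifies $D_{E_l}$ with $\bigcup_{k\ge0}\Z^nA_l^{-k}\subseteq\Q^n$, where $\xi$ lies in the positive cone when $\xi A_l^k\ge0$ for large $k$. Multiplication by $U$ maps this group onto
\[
\Delta=\Big(\bigcup_{k\ge0}\Z^2P_a^{-k}\Big)\oplus\Z^N ,
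\]
which does not depend on $l$. The element $\alpha_{E_l}^ku_{E_l}$ is sent to $((c,0)P_a^k,\,wQ_l^k)$, which does not depend on $l$ either.

It remains to compare the two positive cones in $\Delta$. Let $v_l$ be the positive column eigenvector of $A_l$ with $zv_l=1$. By the Perron--Frobenius theorem, a nonzero $\xi$ is positive exactly when $\xi v_l>0$. The Perron eigenvalue of $A_l$ is not an eigenvalue of $Q_l$. So it is the spectral radius of $P_a$, and $U^{-1}v_l$ is supported in the first two coordinates. There it is the corresponding eigenvector of $P_a$, normalized to have first entry $1/c$. Thus $U^{-1}v_1=U^{-1}v_2$, and the cones agree. Now apply Proposition~\ref{criterion}.

\smallskip

(3) Let $\pi$ be the permutation of $\{1,\dots,n\}$ with $e_i(I_2\oplus\Pi)=e_{\pi i}$. Since $\pi$ fixes $1$ and $2$, the matrix $U$ commutes with $I_2\oplus\Pi$. Hence
\[
A_1(\pi i,\pi j)=A_1(i,j),\qquad z_{\pi j}=z_j,\qquad A_2(i,j)=A_1(i,\pi^{-1}j).
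\]
So $\sigma(i,p)=(\pi^{-1}i,p)$ permutes the vertices of $E_1$ and preserves the numbers of edges. Number the edges between each ordered pair of vertices, and extend $\sigma$ so as to preserve these numbers. The result is an automorphism of the same order as $\Pi$, and $A_{E_2}(v,v')=A_{E_1}(v,\sigma v')$. By~\eqref{twisted-graph}, $E_2\cong(E_1)_\sigma$.
\end{proof}

\section{Twisting systems}\label{systemsec}

\subsection{Simple algebras}

To use Lemma~\ref{realize}(2) we need presentations of two pointed groups that share a row.

\begin{lemma}\label{present}
Let $G$ be a finitely generated abelian group, $g\in G$, and $m\in\N$ with $mg=0$. If $G$ is finite, assume that $m=\ord g$ and let $\delta=\pm|G|$. Otherwise let $\delta=0$. Then for all large $k$ there is a matrix $Z\in M_k(\Z)$, with first row $me_1$, such that $(\cok Z,e_1)\cong(G,g)$ and $\det Z=\delta$.
\end{lemma}

\begin{proof}
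For all large $k\geq2$ we can write $G/\Z g=\bigoplus_{j=2}^k\Z/d_j$ with $d_j\in\N$, allowing $d_j=0$ and $d_j=1$. Lift the generators to elements $h_j\in G$, and write $d_jh_j=x_jg$, with $x_j=0$ when $d_j=0$. Let $m'\in\N$ generate the annihilator of $g$. Then the rows
\[
m'e_1,\qquad d_je_j-x_je_1\quad(2\le j\le k)
\]
present $G$, with $e_1$ corresponding to $g$.

If $m'=m$, take these as the rows of $Z$. Otherwise $G$ is infinite. Also $m'\ne0$, because $m'$ divides $m$. So $G/\Z g$ is infinite and some $d_j$ is zero. Replace that zero row by $m'e_1$, and replace the first row by its multiple $me_1$. In both cases $|\det Z|=|\delta|$, and we fix the sign by negating the last row if necessary.
\end{proof}

For $Z\in M_k(\Z)$ put
\[
Q(Z)=\begin{pmatrix}0&I\\-I&2I-Z\end{pmatrix}\in GL_{2k}(\Z).
\]
Then
\begin{equation}\label{QZ}
I-Q(Z)=\begin{pmatrix}I&0\\ I&I\end{pmatrix}\begin{pmatrix}I&0\\0&Z\end{pmatrix}\begin{pmatrix}I&-I\\0&I\end{pmatrix}.
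\end{equation}
So $\det(I-Q(Z))=\det Z$, and $(x,y)\mapsto x+y$ induces an isomorphism $\cok(I-Q(Z))\to\cok Z$.

We are ready for the classification.

\begin{theorem}\label{main}
Let $R_1,R_2\in\mathcal S$. The following are equivalent.
\begin{enumerate}
\item There are graphs $E_1$ and $E_2$ such that $R_1\cong L(E_1)$, $R_2\cong L(E_2)$, and $L(E_2)$ is graded isomorphic to a Zhang twist of $L(E_1)$.
\item Whenever $\{i,j\}=\{1,2\}$ and $K_0(R_i)$ is finite, the order of $[1_{R_j}]$ is finite and divides the order of $[1_{R_i}]$.
\end{enumerate}
When these hold, $E_1$ and $E_2$ can be taken positive.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ Let $\theta:D_{E_1}\to D_{E_2}$ be as in Proposition~\ref{criterion}, and write $\alpha_l=\alpha_{E_l}$ and $u_l=u_{E_l}$. The conditions on $\theta$ are symmetric, so we may assume that $K_0(R_1)$ is finite. Let $m=\ord[1_{R_1}]$. Then $mu_1=(1-\alpha_1)x$ for some $x\in D_{E_1}$.

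The group $D_{E_1}$ is torsion-free of finite rank. As $K_0(R_1)$ is finite, $1-\alpha_1$ is surjective, and so bijective, on $D_{E_1}\otimes\Q$. It is therefore bijective on the invariant subspace $V$ spanned by the $\alpha_1^ku_1$, and hence $x\in V$. On $V$ we have $\theta\alpha_1=\alpha_2\theta$. Thus $mu_2=(1-\alpha_2)\theta(x)$, that is, $m[1_{R_2}]=0$.

\smallskip

$(2)\Rightarrow(1)$ Write $R_l=L(F_l)$ and $\inv(F_l)=(G_l,g_l,\delta_l)$. If some $G_i$ is finite, let $m=\ord g_i$. By (2) this does not depend on the choice of $i$. If both groups are infinite, let $m=0$. Lemma~\ref{present} then applies to both triples with this $m$, and gives $Z_1,Z_2\in M_k(\Z)$ for a common $k$.

Put $Q_l=Q(Z_l)$ and $w=(e_1,0)$. By~\eqref{QZ}, $\inv(Q_l,w)\cong\inv(F_l)$. Since $e_1Z_l=me_1$,
\[
(e_1,0)Q_l=(0,e_1),\qquad (0,e_1)Q_l=\big(-e_1,(2-m)e_1\big).
\]
So $Q_1$ and $Q_2$ restrict to the same automorphism of a rank two subgroup containing $w$. Hence $wQ_1^j=wQ_2^j$ for all $j\in\Z$. Lemma~\ref{realize}(1,2) now gives positive graphs $E_1$ and $E_2$ related by a twist, and $L(E_l)\cong R_l$ by Theorem~\ref{ALPS}.
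\end{proof}

For example, any two members of $\mathcal S$ with infinite $K_0$ are twists of each other in this sense. On the other hand, for $m,n\ge2$ the Leavitt algebras $L(1,m)$ and $L(1,n)$ are twists of each other only if $m=n$.

\begin{corollary}\label{universal}
For every $R\in\mathcal S$ there is a positive graph $E$ with $L(E)\cong L(1,2)$ such that $R$ is Morita equivalent to a Zhang twist of $L(E)$.
\end{corollary}

\begin{proof}
Write $R=L(F)$, and apply Lemma~\ref{realize}(1) to the matrix $A_F$ and the vector $w=0$. By Theorem~\ref{ALPS}, this gives $R'\in\mathcal S$, Morita equivalent to $R$, with $[1_{R'}]=0$. The pair $L(1,2)$, $R'$ satisfies condition (2) of Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{not-algebraic}
The twisting system in Theorem~\ref{main} cannot always be given by an automorphism. Suppose that $L(F)\cong_{\gr}L(E)^\psi$, where $E$ and $F$ have no sinks. Pulling modules back along $\psi$ induces an automorphism $\rho$ of $D_E$ that commutes with $\alpha_E$. Zhang's equivalence gives a graded module the action $x*r=x\psi^{|x|}(r)$. So it identifies $D_F$ with $D_E$ in such a way that $\alpha_F=\alpha_E\rho^{\pm1}$. Hence $\rho$ acts on $K_0(L(F))$, and the cokernel of $1-\rho$ on this group is
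\[
D_E/\big((1-\alpha_E)D_E+(1-\rho)D_E\big),
\]
a quotient of $K_0(L(E))$. If $L(E)\cong L(1,2)$, then $1-\rho$ is surjective, which rules out $K_0(L(F))\cong\Z/2$. Yet $M_2(L(1,3))$ is a twist of $L(1,2)$ by Theorem~\ref{main}.
\end{remark}

\subsection{Ideal lattices}

The construction also works block by block. Let $\PP$ be a finite poset. A \emph{$\PP$-matrix} is an integer block matrix $(Z_{ij})_{i,j\in\PP}$, with square diagonal blocks, such that $Z_{ij}=0$ unless $i\le j$. Direct sums of $\PP$-matrices are formed blockwise. Let $SL_\PP$ consist of the $\PP$-matrices whose diagonal blocks have determinant $1$. Two $\PP$-matrices are \emph{equivalent} if, after adding identity summands, one is obtained from the other by multiplying on both sides by elements of $SL_\PP$. Conjugation by an invertible block diagonal matrix preserves the equivalence class, since the signs of the determinants can be corrected on an identity summand.

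Call a nonnegative $\PP$-matrix \emph{admissible} if its diagonal blocks are irreducible and are not permutation matrices, and its graph has a path from block $i$ to block $j$ whenever $i<j$. We use two known results.
\begin{itemize}
\item If $A$ and $A'$ are admissible, and $I-A$ is equivalent to $I-A'$, then their edge shifts are flow equivalent~\cite[Theorem 3.1]{Boyle}.
\item Graphs without sinks or sources whose edge shifts are flow equivalent have Morita equivalent Leavitt path algebras~\cite{CEOR}.
\end{itemize}

\begin{theorem}\label{lattice}
Let $F_1$ and $F_2$ be graphs without sinks that satisfy Condition~{\rm(K)}, and suppose that $L(F_1)$ and $L(F_2)$ have isomorphic lattices of ideals. Then there are graphs $E_1$ and $E_2$ such that $L(E_l)$ is Morita equivalent to $L(F_l)$ for $l=1,2$, and $L(E_2)$ is graded isomorphic to a Zhang twist of $L(E_1)$.
\end{theorem}

\begin{proof}
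Deleting sources preserves Morita equivalence. So does collapsing a vertex that lies on no cycle, since this is a flow equivalence. We may therefore assume that every vertex of $F_l$ lies on a cycle. By Condition~(K), the ideals of $L(F_l)$ then correspond to the hereditary sets of vertices~\cite{AAS}. These are the upward closed sets in the poset of strongly connected components, ordered by reachability. A finite poset is determined by its lattice of upward closed sets. Hence $A_{F_1}$ and $A_{F_2}$ are admissible $\PP$-matrices for one poset $\PP$.

Add identity summands to $I-A_{F_l}$ to obtain $Z_l$, with all diagonal blocks of a common size $k$. Regard $Q_l=Q(Z_l)$ as a $\PP$-matrix with blocks of size $2k$. By~\eqref{QZ}, $I-Q_l$ is equivalent to $I-A_{F_l}$.

Let $n=2k+2$, and let $P_a$ and $U$ be as in~\eqref{Pa} and~\eqref{U}. Let $\mathbf P$ be the $\PP$-matrix with
\[
\mathbf P_{ii}=P_{a_i},\qquad \mathbf P_{ij}=b\begin{pmatrix}n&0\\1&0\end{pmatrix}\quad(i<j),
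\]
where $b$ and the $a_i$ are large, and $a_i>a_j$ whenever $i<j$. Let $\mathbf U$ be block diagonal with all blocks equal to $U$, and put
\[
A_l=\mathbf U(\mathbf P\oplus Q_l)\mathbf U^{-1}.
\]
By~\eqref{U}, the $(i,j)$ block of $A_l$ is positive whenever $i\le j$, so $A_l$ is admissible. Since $I-\mathbf P\in SL_\PP$, the matrix $I-A_l$ is equivalent to $I-A_{F_l}$. So if $E_l$ is the graph of $A_l$, then $L(E_l)$ is Morita equivalent to $L(F_l)$.

We check the hypothesis of Proposition~\ref{criterion}. As in Lemma~\ref{realize}(2), identify $D_{E_l}$ with the group of rational vectors $\xi$ such that $\xi A_l^t$ is integral for large $t$. Multiplication by $\mathbf U$ maps it onto a group that does not depend on $l$. The vector $\one\mathbf U$ is supported in the coordinates of $\mathbf P$, so the images of the elements $\alpha_{E_l}^tu_{E_l}$ do not depend on $l$.

Let $\lambda_i$ be the Perron eigenvalue of the $i$th diagonal block of $A_l$, and let $v_{l,i}$ be its column eigenvector with $\one v_{l,i}=1$. As in Lemma~\ref{realize}(2), $U^{-1}v_{l,i}$ does not depend on $l$, and $\lambda_i$ is the larger root of $x^2-a_inx+a_in$. In particular $\lambda_i>\lambda_j$ for $i<j$. For $\xi=(\xi_i)_{i\in\PP}$, let $\Sigma$ be the set of minimal elements of $\{i\mid\xi_i\ne0\}$. We claim that $\xi$ is in the positive cone if and only if $\xi_iv_{l,i}>0$ for all $i\in\Sigma$. This shows that the two cones agree after multiplication by $\mathbf U$, and finishes the proof.

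For $i\in\Sigma$, the $i$th block of $\xi A_l^t$ is the nonzero vector $\xi_i(A_l)_{ii}^t$. So the condition is necessary. If it holds, then after replacing $\xi$ by some $\xi A_l^t$ we may assume that $\xi_i$ has positive entries for all $i\in\Sigma$. Such a $\xi_i$ contributes at least a positive constant times $\lambda_i^t$ to every entry of $\xi A_l^t$ in the blocks $j\ge i$. Any other nonzero $\xi_{i'}$ contributes only to the blocks $j\ge i'$, and its contribution is $O(\mu^t)$ for every $\mu>\lambda_{i'}$. There is an $i\in\Sigma$ with $i<i'$, and then $\lambda_i>\lambda_{i'}$. Hence $\xi A_l^t\ge0$ for large $t$.
\end{proof}

\section{Automorphisms}\label{autsec}

\subsection{Graph twists}

\begin{definition}
Let $R,S\in\mathcal S$. We say that $S$ is a \emph{graph twist} of $R$ if there are a graph $E$ and an automorphism $\sigma$ of $E$ such that $R\cong L(E)$ and $S\cong L(E)^\sigma$.
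\end{definition}

This relation is symmetric, because $(E_\sigma)_{\sigma^{-1}}=E$. The next lemma produces graph twists from a congruence between presentation matrices. It uses the companion matrix of a matrix polynomial, a standard device in symbolic dynamics~\cite{BW}.

\begin{lemma}\label{congruence}
Let $\Pi\in M_k(\Z)$ be a permutation matrix, let $Z_1,Y\in M_k(\Z)$ commute with $\Pi$, and let $w\in\Z^k$ satisfy $w\Pi=w$. Put $Z_2=Z_1+(\Pi-I)Y$. Then there are a positive graph $E$ and an automorphism $\sigma$ of $E$, of the same order as $\Pi$, such that $E_\sigma$ is positive and
\[
\inv(E)\cong(\cok Z_1,w,\det Z_1),\qquad \inv(E_\sigma)\cong(\cok Z_2,w,\det Z_2).
\]
\end{lemma}

\begin{proof}
Put $C_2=(Z_1-I-Y)\Pi^{-1}$ and $C_1=I-Z_1-C_2$. These commute with $\Pi$, and
\[
I-C_1-C_2=Z_1,\qquad I-C_1\Pi-C_2\Pi^2=Z_2.
\]
Let $Q=\left(\begin{smallmatrix}C_1&I\\ C_2&0\end{smallmatrix}\right)$. For $T\in\{I,\Pi\}$ we have
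\[
\begin{pmatrix}I&T\\0&I\end{pmatrix}\big(I-Q(T\oplus T)\big)=\begin{pmatrix}I-C_1T-C_2T^2&0\\-C_2T&I\end{pmatrix}.
\]
So $\inv(Q,(w,0))$ and $\inv(Q(\Pi\oplus\Pi),(w,0))$ are isomorphic to the two required triples. The matrix $\Pi\oplus\Pi$ commutes with $Q$ and fixes $(w,0)$, so Lemma~\ref{realize}(1,3) applies.
\end{proof}

Let $\Pi_m$ be the matrix of a cyclic permutation of order $m$. The lemma applies to $Z_l=f_l(\Pi_m)$ and $w\in\Z\one$ whenever $f_1,f_2\in\Z[t]$ satisfy $f_1(1)=f_2(1)$. It also applies to direct sums of such pairs, together with any pair $Z_1=Z_2$, on which we take $\Pi=I$.

\begin{theorem}\label{KP}
Let $R,S\in\mathcal S$, and suppose that $(K_0(R),[1])\cong(K_0(S),[1])$. Then there are a graph $E$ and an automorphism $\sigma$ of $E$, with $\sigma^2=1$, such that $R\cong L(E)$ and $S\cong L(E)^\sigma$.
\end{theorem}

\begin{proof}
Write $R=L(F)$ and $S=L(F')$. The determinants of $I-A_F$ and $I-A_{F'}$ agree up to sign. If they are equal, then $R\cong S$ by Theorem~\ref{ALPS}, and we take $\sigma=1$. Otherwise apply Lemma~\ref{congruence} to
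\[
Z_1=(I-A_F)\oplus I_2,\qquad Z_2=(I-A_F)\oplus\Pi_2,\qquad \Pi=I\oplus\Pi_2,\qquad w=(\one,0).
\]
Since $\det\Pi_2=-1$, we obtain $\inv(E)\cong\inv(F)$ and $\inv(E_\sigma)\cong\inv(F')$. The result follows from Theorem~\ref{ALPS} and~\eqref{twisted-graph}.
\end{proof}

\begin{example}
For the Cuntz splice no new graph is needed. We have $L_{2-}=L(E)$ for the graph $E$ below, and its reflection $\sigma(i)=5-i$ gives
\[
A_E=\begin{pmatrix}1&1&0&0\\1&1&1&0\\0&1&1&1\\0&0&1&1\end{pmatrix},\qquad
A_{E_\sigma}=\begin{pmatrix}0&0&1&1\\0&1&1&1\\1&1&1&0\\1&1&0&0\end{pmatrix}.
\]
Both graphs are strongly connected and are not cycles. Also $\det(I-A_E)=1$ and $\det(I-A_{E_\sigma})=-1$. Hence $(L_{2-})^\sigma\cong L(1,2)$, by Theorem~\ref{ALPS}.
\end{example}

The invariance of IBN in the next theorem is due to Nam and Srivastava~\cite{NS}. The theorem says that there is no other invariant.

\begin{theorem}\label{two-classes}
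Let $R,S\in\mathcal S$. The following are equivalent.
\begin{enumerate}
\item $R$ and $S$ are joined by a finite chain of graph twists in $\mathcal S$.
\item $R$ and $S$ are joined by a chain of at most six graph twists in $\mathcal S$.
\item $R$ and $S$ both have IBN, or neither does.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1).

\smallskip

$(1)\Rightarrow(3)$ For a graph $E$ without sinks, $L(E)$ has IBN exactly when there is a rational column $f$ with $A_Ef=f$ and $\one f\ne0$. Given an automorphism $\sigma$, we can average $f$ over the powers of $\sigma$ and assume that it is invariant. Then $A_{E_\sigma}f=f$, so $L(E_\sigma)$ has IBN. The converse follows by symmetry.

\smallskip

$(3)\Rightarrow(2)$ We use the following pairs $Z_l=f_l(\Pi_m)$, where $d\ge1$ and $j\in\Z$. In each row $f_1(1)=f_2(1)$.
\[
\begin{array}{c|c|c|c|c|c|c}
 & m & f_1 & f_2 & w & (\cok Z_1,w) & (\cok Z_2,w)\\ \hline
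\text{(a)} & 6 & 1 & t^2-t+1 & 0 & (0,0) & (\Z^2,0)\\
\text{(b)} & 2 & 0 & d(t-1) & 0 & (\Z^2,0) & (\Z\oplus\Z/d,0)\\
\text{(c)} & d & d & 1+t+\dots+t^{d-1} & j\one & ((\Z/d)^d,j\one) & (\Z^{d-1},0)\\
\text{(d)} & d & t-1 & 0 & \one & (\Z,d) & (\Z^d,\one)
\end{array}
\]
By Lemma~\ref{congruence} and Theorem~\ref{ALPS}, one graph twist can carry out any number of these replacements on distinct direct summands of $(K_0,[1])$, provided that the determinant of the starting algebra is matched. Write $R=L(F)$. In the first step below we match the determinant by using $I-A_F$ as a summand of $Z_1$. All later groups are infinite, so all later determinants are zero.

Decompose
\[
(K_0(R),[1])\cong(\Z^r,g_0)\oplus\bigoplus_{i=1}^s(\Z/d_i,j_i),\qquad d_i\ge2 .
\]
If $R$ does not have IBN, then $g_0=0$. Otherwise we may assume that $g_0=(d,0,\dots,0)$ with $d\ge1$. Put $q=\sum_i(d_i-1)$, and choose $p\ge1$.

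First use (a) to add $q+p$ summands $(\Z^2,0)$.

Next use (b) to turn $d_i-1$ of them into $(\Z\oplus\Z/d_i,0)$, for each $i$. At the same time turn any number of the remaining $p$ summands into $(\Z,0)$. For each $i$, the pointed group now has a summand
\[
\big((\Z/d_i)^{d_i},\,j_ie_1\big)\cong\big((\Z/d_i)^{d_i},\,j_i\one\big).
\]

Finally apply (c) to these summands and, if $R$ has IBN, apply (d) to the summand $(\Z,d)$.

After these three twists the pointed group is $(\Z^h,e_1)$ if $R$ has IBN, and $(\Z^h,0)$ if it does not. The last $p$ summands can be made to contribute any rank between $p$ and $2p$, so $h$ can be any sufficiently large integer. Do the same for $S$, with the same $h$. By (3) and Theorem~\ref{ALPS}, the two resulting algebras are isomorphic.
\end{proof}

\subsection{Groupoid twists}

Let $E$ be a graph without sinks, and $\mathcal G_E$ its graph groupoid, so that the Steinberg algebra $K\mathcal G_E$ is graded isomorphic to $L(E)$. Let $\psi$ be a graded automorphism of $\mathcal G_E$. The twisted groupoid $\mathcal G_E^\psi$ of~\cite[Section 3]{HMS} is the graded space $\mathcal G_E$ with the product $a*b=a\psi^k(b)$, for $a$ of degree $k$, defined whenever the right side is. By~\cite[Theorem 4.4]{HMS},
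\begin{equation}\label{steinberg}
K(\mathcal G_E^\psi)=(K\mathcal G_E)^\psi\cong_{\gr}L(E)^\psi ,
\end{equation}
where $\psi$ also denotes the induced automorphism of the algebra. Graph automorphisms give examples of such $\psi$. We obtain others from commuting matrices, which also underlie Nasu's construction of commuting shifts~\cite{Nasu}.

\begin{proposition}\label{two-graph}
Let $C_1$ and $C_2$ be commuting nonnegative integer matrices without zero rows, such that $\one C_1=\one C_2$. Let $E$ and $F$ be the graphs with adjacency matrices $C_1^2C_2$ and $C_1C_2^2$. Then $\mathcal G_E$ has a graded automorphism $\psi$ such that $\mathcal G_E^\psi\cong\mathcal G_F$ as graded topological groupoids. Consequently $L(E)^\psi\cong_{\gr}L(F)$.
\end{proposition}

\begin{proof}
Since $C_1$ and $C_2$ commute, there is a $2$-graph whose edges of degree $(1,0)$ and $(0,1)$ have adjacency matrices $C_1$ and $C_2$, respectively~\cite[Section 6]{KP}. We read paths from left to right, as for graphs. Let $X$ be the infinite path space, with shifts $T^p$ for $p\in\N^2$. Let
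\[
\mathcal H=\{(x,p-q,y)\mid x,y\in X,\ p,q\in\N^2,\ T^px=T^qy\}
\]
be the path groupoid~\cite[Section 2]{KP}. It is graded by $\Z^2$, and has a base of compact open bisections $Z(\lambda,\mu)$ indexed by pairs of finite paths with the same end vertex.

Suppose that both entries of $p\in\N^2$ are positive. Cutting a path into pieces of degree $p$ identifies $(X,T^p)$ with the one-sided edge shift of $C_1^{p_1}C_2^{p_2}$. If the degrees of $\lambda$ and $\mu$ differ by an element of $\Z p$, then $Z(\lambda,\mu)$ is a finite union of sets $Z(\lambda\nu,\mu\nu)$ in which both degrees lie in $\N p$. So the graph groupoid of this matrix is the open subgroupoid of $\mathcal H$ with degrees in $\Z p$. Thus $\mathcal G_E$ and $\mathcal G_F$ are the subgroupoids with degrees in $\Z(2,1)$ and $\Z(1,2)$.

Because $\one C_1=\one C_2$, there is a bijection $e\mapsto e'$ from the edges of degree $(1,0)$ to those of degree $(0,1)$ that preserves end vertices. Then
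\[
B=\bigcup_eZ(e',e)
\]
is a compact open bisection of degree $(-1,1)$, whose domain and range are both $X$. Conjugation $\psi(a)=BaB^{-1}$ is an automorphism of $\mathcal H$ that preserves degrees. So it restricts to a graded automorphism of $\mathcal G_E$.

For $a\in\mathcal G_E$ of degree $k(2,1)$, put $\Phi(a)=aB^k$. This element has degree $k(1,2)$, and $\Phi$ is a graded homeomorphism $\mathcal G_E\to\mathcal G_F$. If $b$ has degree $l(2,1)$, then
\[
\Phi(a*b)=a\,B^kbB^{-k}\,B^{k+l}=\Phi(a)\Phi(b),
\]
and one side is defined exactly when the other is. Hence $\Phi:\mathcal G_E^\psi\to\mathcal G_F$ is an isomorphism. The last assertion follows from~\eqref{steinberg}.
\end{proof}

\begin{theorem}\label{IBN}
There are a positive graph $E$ with three vertices and a graded automorphism $\psi$ of $\mathcal G_E$ such that $L(E)$ has IBN, while $L(E)^\psi$ is a purely infinite simple Leavitt path algebra without IBN.
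\end{theorem}

\begin{proof}
Let $y=(1,1,2)$ and $\ell=(1,1,-2)$, and put
\[
M=I+2\cdot\one^Ty,\qquad N=(1,-1,0)^T\ell .
\]
Then $MN=NM=N$, $N^2=0$, and $\one N=0$. So the matrices
\[
C_1=M-N=\begin{pmatrix}2&1&6\\3&4&2\\2&2&5\end{pmatrix},\qquad
C_2=M+2N=\begin{pmatrix}5&4&0\\0&1&8\\2&2&5\end{pmatrix}
\]
satisfy the hypotheses of Proposition~\ref{two-graph}. Let $E$, $F$, and $\psi$ be as given there. Since $C_1=M(I-N)$, $C_2=M(I+2N)$, and $y\one^T=4$,
\[
A_E=M^3=I+182\cdot\one^Ty,\qquad A_F=M^3+3N .
\]
Both graphs are positive.

The rows of $A_E-I$ all equal $182y$, and $\one$ is not a rational multiple of $y$. So $\one$ has infinite order in $\cok(I-A_E)$, and $L(E)$ has IBN. The rows of $A_F-I$ are $182y+3\ell$, $182y-3\ell$, and $182y$. Their rational span contains $\one=(3y+\ell)/4$. So $\one$ has finite order in $\cok(I-A_F)$, and $L(F)\cong L(E)^\psi$ does not have IBN.
\end{proof}

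Combining this with Theorem~\ref{two-classes} gives our last result.

\begin{theorem}\label{one-class}
Any two algebras in $\mathcal S$ are joined, within $\mathcal S$, by algebra isomorphisms and at most thirteen twists by graded automorphisms of graph groupoids. Hence a property of algebras that is invariant under isomorphism and under twisting by graded automorphisms holds either for all members of $\mathcal S$ or for none.
\end{theorem}

\begin{proof}
If both algebras have IBN, or neither does, apply Theorem~\ref{two-classes}. Otherwise, join the one with IBN to the algebra $L(E)$ of Theorem~\ref{IBN} by at most six graph twists. Join the other to $L(E)^\psi$ in the same way. The twist by $\psi$ connects the two chains.
\end{proof}

\end{document}
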